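# Blowup functions for all simple gauge groups and level one representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the blowup function of Donaldson–Witten theory. It holds for every simple gauge group, every 't Hooft flux through the exceptional divisor and all the two-observables. The function is a matrix element of an explicit exponential in a level one module of the Langlands dual affine algebra, so its expansion in the Casimirs can be written down at any order. We deduce period formulae for the contact terms and a relation with the Drinfeld–Sokolov hierarchies. For simply laced groups we also compute the blowup function and the off-diagonal magnetic couplings at the $\mathcal N=1$ points.

## 1. Introduction

The blowup formula of Fintushel and Stern [1] replaces the exceptional divisor of a blown-up four-manifold by a universal series in the local observable. Moore and Witten [2] recovered this series from the $u$-plane integral. At higher rank the same method gives a theta function of the Seiberg–Witten curve, dressed by contact terms [3,4]. On physical grounds its Taylor coefficients should be polynomials in the Casimirs, but the theta function neither shows this nor says what the polynomials are.

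Edelstein, Gómez-Reino and Mariño [5] solved this problem for $SU(N)$ with zero flux. They identified the blowup function with a hyperelliptic $\sigma$-function, expanded it by a recursion of Bolza, related it to the KdV hierarchy and evaluated it at the $\mathcal N=1$ points. They left nonzero flux and other gauge groups open.

Several related results are available. Takasaki [6] discussed the Toda interpretation for the classical groups. Nakajima and Yoshioka [7] derived the $SU(N)$ theta function from instanton counting, with arbitrary first Chern class. Culler [8] computed the $SU(N)$ function in one of its variables, and the $SU(3)$ function completely. Non-autonomous Toda equations in one time were proposed for all groups in [9], and Hurwitz expansions in rank one were studied in [10]. We have not found in the literature a closed expression in the Casimirs for a general group, flux and set of times.

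In this paper we prove such an expression:
$$
B_\beta(t)=\Lambda^{2\rho(\beta)}\,e^{-q(t)}\,\langle\bar\beta|\exp\sum_j t_j\widehat{\nabla P_j(L)}\,|\beta\rangle .
$$
Here the $P_j$ are the Casimirs, $L(z)$ is a companion form of the Lax matrix, and the flux $\beta$ selects a level one module. The quadratic polynomial $q$ is explicit, and vanishes for simply laced groups. We take the theta function of [3,4], written for an arbitrary root system, as the definition of $B_\beta$. Our results are theorems about that function, and we do not rederive it from gauge theory.

The method has well-known ancestors. Kostant [11] and Goodman and Wallach [12] solved Toda lattices by matrix elements of highest weight modules. In type $A$, such matrix elements were related to theta functions of spectral curves by Segal and Wilson [13] and by Schwarz [14]. What we add is the treatment of all types, including the twisted ones, and the exact determination of the initial point, characteristic, Gaussian factor and normalization in each flux sector.

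Section 2 defines the blowup function, and section 3 collects what we need about level one modules. Section 4 proves the formula and gives examples. Section 5 concerns integrable hierarchies, section 6 the $\mathcal N=1$ points, and section 7 lists some open questions.

## 2. The blowup function for a simple gauge group

### 2.1. The Seiberg–Witten curve

Let $G$ be simple and simply connected, of rank $r$ and dual Coxeter number $h$. The dual of its affine algebra is described by a simply laced algebra $\mathfrak s$ and a diagram automorphism $\sigma$ of order $m$:

| $G$ | $A,D,E$ | $B_r$ | $C_r$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|
| $\mathfrak s$ | same type | $A_{2r-1}$ | $D_{r+1}$ | $E_6$ | $D_4$ |
| $m$ | 1 | 2 | 2 | 2 | 3 |

Put $\epsilon=e^{2\pi i/m}$, and let $\mathfrak s_p$ be the $\epsilon^p$-eigenspace of $\sigma$. The invariant form gives the roots of $\mathfrak s$ square length 2. Let $\mathfrak t\supset\mathfrak t_0$ be the Cartan subalgebras of $\mathfrak s\supset\mathfrak s_0$. We use the following standard facts [11,15].

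* The roots of $\mathfrak s_0$ are the orthogonal projections of those of $\mathfrak s$, and they are the coroots of $G$. The root and weight lattices of $\mathfrak s$ project, by $l\mapsto\bar l$, onto the coroot and coweight lattices $\Gamma\subset\Gamma'$ of $G$. We write $\alpha$ for roots of $G$ and $\rho\in\mathfrak t_0$ for its Weyl vector. The eigenvalue of ${\rm ad}\,\rho$ is the height, and $\sum_{\alpha>0}\alpha(k)^2=hm\,(k,k)$.

* The $\mathfrak s_0$-modules $\mathfrak s_{\pm1}$ are irreducible. Their highest weight $\theta$ is the coroot of the highest root of $G$, and has height $h-1$. Let $\iota$ be the identity if $m\le2$ and a diagram involution if $m=3$. It fixes $\mathfrak s_0$, and we choose highest weight vectors $E_\pm\in\mathfrak s_{\pm1}$ with $E_-=\iota E_+$.

* Let $f=\sum_{i=1}^r f_i$ be the sum of the lowering generators of $\mathfrak s_0$, and complete it to a principal triple $(e,2\rho,f)$. The centralizer of $e$ in $\mathfrak s$ has a basis $v_j\in\mathfrak s_{p_j}$ of heights $d_j-1$, with $v_j\in\mathfrak s_0$ exactly for $j\le r$. The conditions $P_j(f+\sum_i y_iv_i)=y_j$ define homogeneous generators $P_j$, of degree $d_j$, of the invariants of $\mathfrak s$.

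* The elements $f+E_\pm$ are regular semisimple, and
$$
d_j\le mh\quad(j\le r),\qquad d_j\le h\quad (j>r). \tag{2.1}
$$

Rescaling $E_\pm$ amounts to rescaling $\Lambda$. We fix this freedom by
$$
\frac1m\,(E_+,e^{{\rm ad}f}E_-)=(-1)^{h-1}(h-1)^2\prod_{\alpha>0}\alpha(\rho)^{-\alpha(\theta)^2}. \tag{2.2}
$$
With $\nu=\Lambda^h$, the Lax matrix is
$$
L(z)=K+\nu\,(zE_++z^{-1}E_-),\qquad K=f+\sum_{j\le r}u_jv_j . \tag{2.3}
$$
The Martinec–Warner curve [16], in cameral form, is the set of $(z,x)\in\mathbb C^*\times\mathfrak t$ with $P_j(x)=P_j(L(z))$ for all $j$. The Seiberg–Witten differential is $x\,dz/z$.

For $SU(N)$, condition (2.2) holds with $E_\pm=E_{1N}$, and the curve is $\det(x-K)=\Lambda^N(z+z^{-1})$, as in [5]. Another homogeneous choice of Casimirs only transforms the times below by its Jacobian.

### 2.2. Periods and theta functions

At weak coupling $K$ is conjugate to a regular $\phi\in\mathfrak t_0$, and $\nu$ is small. Near $|z|=1$ let $x(z)$ be the branch close to $\phi$. The electric periods are
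$$
a=\oint x(z)\frac{dz}{2\pi i z}\in\mathfrak t_0 .
$$
Let $\mathcal R$ be a ray from $0$ to $\infty$ avoiding the branch points, and continue $x$ along it. For $l$ in the root lattice of $\mathfrak s$, the magnetic periods are given by
$$
\frac{\partial a_{D,l}}{\partial u_j}=\frac{i}{2\pi}\,t^l_j,\qquad t^l_j=m\int_{\mathcal R}\Big(l,\frac{\partial x}{\partial u_j}\Big)\frac{dz}{z}. \tag{2.4}
$$
The gauge coupling is the symmetric form $\tau$ on $\mathfrak t_0$ such that
$$
\tau(k,k)=\frac i\pi\sum_{\alpha>0}\alpha(k)^2\log\frac{\alpha(\phi)}{\Lambda}+O(\Lambda^{2h}),\qquad
da_{D,l}\equiv\tau(\bar l,da). \tag{2.5}
$$
The congruence is modulo the electric periods $(\lambda,da)$, with $\lambda$ in the weight lattice $\Gamma^*$ of $G$. Given the branch of the logarithm, these conditions determine $\tau$. Its existence will come out of our proof.

A flux is a class in $\Gamma'/\Gamma$. We represent it by $\beta=0$ or by a dominant minuscule coweight. Let $t_j$ be the coupling of the two-observable of $u_j$ on the exceptional divisor, and define $\xi=\xi(t)\in\mathfrak t_0$ by $(\xi,\partial a/\partial u_j)=t_j$. The blowup function is
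$$
B_\beta(t)=e^{-\mathcal T(t)}\frac{\Theta_\beta(\xi)}{\Theta_0(0)},\qquad
\Theta_\beta(\xi)=\sum_{k\in\beta+\Gamma}(-1)^{\rho(k-\beta)}e^{i\pi\tau(k,k)+(k,\xi)} . \tag{2.6}
$$
The contact term $\mathcal T$ is the quadratic Taylor term of $\Theta_0(\xi)/\Theta_0(0)$. For $SU(N)$, the function of [5] is $e^{i\pi\rho(\beta)}B_\beta(it)$.

## 3. Level one modules of the dual affine algebra

### 3.1. The modules

By a loop we mean a map to $\mathfrak s$, or to its adjoint group, which is holomorphic near $|z|=1$ and satisfies $Y(\epsilon z)=\sigma Y(z)$. At level one, loops act by operators with
$$
[\hat Y,\hat Z]=\widehat{[Y,Z]}+\omega(Y,Z),\qquad \omega(Y,Z)=\frac1{2\pi i m}\oint(dY,Z). \tag{3.1}
$$
The additional lowering generator is $f_0=z^{-1}E_-$. As functions of a weight $k$, the real coroots are $\alpha(k)+n$ with $n\in\mathbb Z$.

There is one integrable level one module $V_\beta$ for each flux [15, ch. 12]. Its $\mathfrak t_0$-weights are the $k\in\beta+\Gamma$. Let $D$ be the energy, which $z^p$ lowers by $p$. In weight $k$ one has
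$$
D\ge\Delta_k=\frac m2\big[(k,k)-(\beta,\beta)\big].
$$
Equality holds on a line $\mathbb C|k\rangle$, and these lines form the affine Weyl orbit of the highest weight line $\mathbb C|\beta\rangle$.

Let $\langle\bar\beta|$ be the covector that extracts the *lowest* weight component at zero energy, normalized by
$$
\langle\bar\beta|e^{f}|\beta\rangle=\prod_{\alpha>0}\alpha(\rho)^{-\alpha(\beta)} . \tag{3.2}
$$
For $\beta=0$ it is the dual vacuum.

There are two principal gradings,
$$
\deg_0(Yz^p)={\rm ht}\,Y+ph,\qquad \deg_\infty(Yz^p)={\rm ht}\,Y-ph .
$$
Loops of positive $\deg_0$ annihilate $|\beta\rangle$, and loops of positive $\deg_\infty$ annihilate $\langle\bar\beta|$. The anti-automorphism
$$
Y(z)\longmapsto-\iota Y(1/z) \tag{3.3}
$$
exchanges the gradings. It identifies the dual of $V_\beta$ with the module of opposite flux, and $\langle\bar\beta|$ with its highest weight vector.

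### 3.2. Action of analytic loops

We recall the argument of [12] for exponentiating the action, in a form that covers the twisted case.

Let $v$ have affine weight $\lambda$ in a module of highest weight $\lambda_0$. The Casimir operator gives
$$
2\sum\|\hat Yv\|^2=\big(|\lambda_0+\hat\rho|^2-|\lambda+\hat\rho|^2\big)\|v\|^2 ,
$$
where the sum runs over a normalized basis of raising operators. The coefficient on the right is $O(D+1)$. Together with (3.1), this bounds any mode:
$$
\|\widehat{Yz^p}\,v\|\le C\|Y\|(1+|p|)^{1/2}\,\|(D+1)^{1/2}v\| .
$$
Complete $V_\beta$ in the norms $\|v\|_s=\|e^{s(D+1)^{2/3}}v\|$, $s>0$. The modes of a loop decay exponentially, so $\|\hat Yv\|_s\le C_{Y,s}\,\delta^{-3/4}\|v\|_{s+\delta}$ for $0<\delta\le1$. A product of $n$ such operators is therefore bounded by $C^nn^{3n/4}$ from $\|\cdot\|_{s+1}$ to $\|\cdot\|_s$. Hence exponentials and path-ordered exponentials converge, and they are holomorphic in parameters.

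A group loop $\gamma$, joined to $1$ by a path, thus gives an invertible operator $\hat\gamma$. Differentiating along the path yields
$$
\hat\gamma^{-1}\hat Z\hat\gamma=\widehat{\gamma^{-1}Z\gamma}-\omega(\gamma,Z),\qquad
\omega(\gamma,Z)=\frac1{2\pi i m}\oint(d\gamma\,\gamma^{-1},Z). \tag{3.4}
$$
We need two supplements.

**(i)** Let $\Omega$ be a Laurent polynomial loop preserving $\deg_0$. The automorphism (3.4) then permutes the Chevalley generators up to factors. It is implemented by isomorphisms $\hat\Omega:V_\beta\to V_{\beta'}$ which preserve highest weight vectors.

Such an $\Omega$ normalizes $\mathfrak t$, so it is a constant torus element times a loop in the compact group. Thus $\hat\Omega$ changes $D$ by $O((D+1)^{1/2})$, is unitary up to a factor $e^{O((D+1)^{1/2})}$, and extends to the completions. If $\Omega$ preserves $\deg_\infty$, the same holds with the covectors $\langle\bar\beta|$.

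**(ii)** Suppose that a product of loops of these two kinds equals $1$. The product of the operators commutes with all $\hat Z$, so it is a scalar $C_\beta$ on $V_\beta$. If the loops depend on $u$ and the factors $\Omega$ do not, then $d_u\log C_\beta$ *is independent of* $\beta$. Indeed, Duhamel's formula and (3.4) express it through $\omega$ alone.

### 3.3. Extremal components

Let $\mathcal N$ be the group of exponentials of formal series of negative $\deg_0$. For regular $\phi\in\mathfrak t_0$, solving degree by degree gives an $n(\phi)\in\mathcal N$ that conjugates $\phi+f+f_0$ into $\phi+z^{-1}\mathfrak t[[z^{-1}]]$. It is unique up to left multiplication by $\exp(z^{-1}\mathfrak t[[z^{-1}]])$. This ambiguity does not affect the component $\mathcal M_k(\phi)$ of $\hat n(\phi)|\beta\rangle$ along $|k\rangle$. We claim that
$$
\mathcal M_k(\phi)={\rm const}\cdot\prod_{\alpha>0}\alpha(\phi)^{-\alpha(k)(\alpha(k)-1)/2},\qquad {\rm const}\ne0 . \tag{3.5}
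$$
This is an affine version of product formulae known for finite-dimensional groups [11,17].

To prove it, fix $i\in\{0,\dots,r\}$ and write $[\phi,e_i]=\kappa e_i$. Conjugation by $e^{-\kappa e_i}$ takes $\phi+f+f_0$ to $s_i\phi+f+f_0$. The condition in degree $-1$ gives $n(s_i\phi)=n'e^{f_i/\kappa}$, with $n'$ in the subgroup of $\mathcal N$ normalized by the $i$-th $SL_2$. In that $SL_2$,
$$
e^{f_i/\kappa}e^{-\kappa e_i}=S\,e^{-f_i/\kappa},\qquad S=\begin{pmatrix}0&-\kappa\\ 1/\kappa&0\end{pmatrix}.
$$
So $S^{-1}n(s_i\phi)e^{-\kappa e_i}$ lies in $\mathcal N$ and is a valid choice of $n(\phi)$. Since $e_i|\beta\rangle=0$, we obtain
$$
\mathcal M_{s_ik}(s_i\phi)={\rm const}\cdot\kappa^{-j}\mathcal M_k(\phi),
$$
where $j$ is the value of the $i$-th simple coroot on $k$. Here $s_i$ acts affinely on $k$ and linearly on $\phi$.

Now take the product of $\alpha(\phi)^{\alpha(k)+n}$ over the positive real coroots $\alpha+n$ with $\alpha(k)+n<0$. It obeys the same recursion, because $s_i$ permutes the positive coroots other than the $i$-th simple one. Like $\mathcal M_k$, it equals $1$ at $k=\beta$. Collecting the factors of $\pm\alpha$ gives (3.5).

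## 4. A closed formula for the blowup function

Define
$$
X(t)=\sum_{j\le r}t_j\nabla P_j(L(z))=\sum_pX_pz^p,\qquad F_\beta(t)=\langle\bar\beta|e^{\hat X(t)}|\beta\rangle .
$$
The loop $X(t)$ is a Laurent polynomial in $z$, with coefficients polynomial in $u$ and $\nu$.

**Theorem 1.** *For every simple $G$, the coupling (2.5) exists, and for every flux*
$$
B_\beta(t)=\Lambda^{2\rho(\beta)}e^{-q(t)}F_\beta(t),\qquad q(t)=\frac1{2m}\sum_{p>0}p\,(X_p,X_{-p}). \tag{4.1}
$$

The term of order $n$ in $F_\beta$ is $\langle\bar\beta|\hat X^n|\beta\rangle/n!$. It is evaluated by finitely many commutators (3.1), and is a polynomial in $t$, $u$ and $\Lambda^{2h}$. By section 3.2, $B_\beta$ extends to an entire function of $(t,u,\Lambda)$. In particular, it is single-valued on the Coulomb branch and regular at all its singular points.

The proof occupies sections 4.1–4.3. We will use that $\iota X(1/z)=X(z)$. By (3.3), this implies that $\omega(X(t),X(t'))=0$ and that $F_0$ is even.

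### 4.1. Fourier expansion and contact terms

By the implicit function theorem, $L=gxg^{-1}$ near $|z|=1$, with $g=g_0e^\chi$. Here $g_0$ is a constant in the group of $\mathfrak s_0$, and $\chi\in\mathfrak t^\perp$ is a power series in $\nu z$ and $\nu/z$ without constant term. Uniqueness of $\chi$ shows that $g$ is a loop and that $g(1/z)=\iota g(z)$. The latter gives $\omega(g^{-1},\xi)=0$ for $\xi\in\mathfrak t_0$, so $\hat g\hat\xi\hat g^{-1}=\widehat{g\xi g^{-1}}$.

Let $w^j(z)$ be the basis of $\mathfrak t$ dual to the $\nabla P_j(x(z))$. For $j\le r$ we have $w^j=\partial x/\partial u_j$. Split the scalar functions $(\xi,w^j)$ into negative, zero and positive Fourier modes. The zero mode is $t_j$ for $j\le r$, and vanishes for $j>r$ by $\sigma$-equivariance. Therefore
$$
g\xi g^{-1}=\sum_j(\xi,w^j)\,\nabla P_j(L)=Y_-+X(t)+Y_+ . \tag{4.2}
$$

All terms of $L$ have degree at least $-1$ in both gradings, so those of $\nabla P_j(L)$ have degree at least $1-d_j$. The nonzero modes of $(\xi,w^j)$ are multiples of $m$ when $j\le r$. By (2.1), $Y_+$ has positive $\deg_0$ and $Y_-$ has positive $\deg_\infty$. Thus $\hat Y_+|\beta\rangle=0$ and $\langle\bar\beta|\hat Y_-=0$.

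On loops commuting with $L$, the cocycle $\omega$ is unchanged by conjugation with $g$. Hence $g\xi g^{-1}$ pairs to zero with all of them. The cocycle also vanishes on two loops of the same type in (4.2). With primes referring to a second set of times $t'$, it follows that
$$
\omega(X',Y_+)=-\omega(Y'_-,Y_+)=\omega(Y'_-,X)=\omega(X,Y'_+)=:2Q(t,t'). \tag{4.3}
$$
So $Q$ is symmetric, and we write $Q(t)=Q(t,t)$.

The three terms of (4.2) commute up to scalars. Exponentiating and using (4.3), we get
$$
F_\beta(t)=e^{Q(t)}\sum_{k\in\beta+\Gamma}c_k\,e^{(k,\xi)},\qquad c_k=\langle\bar\beta|\hat g\,\Pi_k\,\hat g^{-1}|\beta\rangle , \tag{4.4}
$$
where $\Pi_k$ projects on the weight $k$. Explicitly,
$$
Q(t)=\frac1{2m}\oint\sum_j\big[(z\partial_zX,\nabla P_j(L))\big]_-\,(\xi,w^j)\,\frac{dz}{2\pi i z}, \tag{4.5}
$$
where $[\ ]_-$ keeps the negative powers of a Laurent polynomial.

### 4.2. Magnetic periods

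Let $l$ be any *weight* of $\mathfrak s$, and define $t^l$ by (2.4). Consider the Cauchy integrals
$$
y_j(z)=\sum_{p=0}^{m-1}\int_{\epsilon^p\mathcal R}(\sigma^pl,w^j(\zeta))\frac{d\zeta}{\zeta-z},\qquad
Y=\sum_jy_j\nabla P_j(L),\qquad \gamma=e^Y .
$$
Across $\epsilon^p\mathcal R$, $Y$ jumps by $2\pi i$ times a conjugate of $\sigma^pl$. Hence $\gamma$ is a holomorphic loop on $\mathbb C^*$ in the adjoint group, and it commutes with $L$.

We examine $\gamma$ at infinity. Put $\delta_j=(d_j-1)/h$. Since $f+\nu E_+$ is regular semisimple,
$$
w^j(\zeta)=\zeta^{-\delta_j}\big({\rm const}+o(1)\big),
$$
with a constant that is locally independent of $u$. Likewise $w^j=O(\zeta^{\delta_j})$ at $0$, so all the integrals converge.

Summing over $p$ turns $y_j$ into an integral over $\mathcal R$ with kernel
$$
\frac{m\,z^{n_j}\zeta^{m-1-n_j}}{\zeta^m-z^m},\qquad 0\le n_j<m,\quad n_j\equiv-p_j \pmod m .
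$$
By (2.1), $0<\delta_j<m-n_j$. Rescaling $\zeta$ by $|z|$ and using dominated convergence, we find that $z^{\delta_j}y_j(z)$ has a limit independent of $u$ in each sector. For directions close to a ray, one first rotates the distant part of that ray. Moreover,
$$
z^{-\rho/h}\,\nabla P_j(L)\,z^{\rho/h}=z^{\delta_j}\big(\nabla P_j(f+\nu E_+)+o(1)\big).
$$
Thus $z^{-\rho/h}\gamma z^{\rho/h}$ is holomorphic in $z^{-1/h}$ at infinity, with a value independent of $u$.

Conjugating this value back gives a Laurent loop $\Omega_\infty$ that preserves $\deg_\infty$. Then $n_\infty=\Omega_\infty^{-1}\gamma$ is holomorphic for $1\le|z|\le\infty$, and is upper unipotent at $\infty$. Contracting it to its value there shows that $\hat n_\infty$ fixes the covectors $\langle\bar\beta|$.

At $z=0$ we have $y_j(0)=t^l_j$ for $j\le r$, and $y_j(0)=0$ otherwise. The difference $y_j(z)-y_j(0)$ is an integral of the same form in the variable $1/z$. The same argument therefore gives
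$$
e^{X(t^l)}=\gamma\gamma',\qquad \gamma=\Omega_\infty n_\infty,\qquad \gamma'=n_0\Omega_0 . \tag{4.6}
$$
Here $\Omega_0$ preserves $\deg_0$ and is independent of $u$, while $\hat n_0$ fixes highest weight vectors.

For $Z$ commuting with $L$, the pairing $\omega(\gamma,Z)$ is the integral of $(dY,Z)/2\pi im$ over the arcs between the rays. The jumps of $Y$ give
$$
\omega(\gamma,g\xi g^{-1})=-(\bar l,\xi).
$$
Next, $z\partial_z\gamma\,\gamma^{-1}$ has nonnegative $\deg_\infty$, so $\omega(\gamma,Y_-)=0$. Similarly $\omega(\gamma',Y_+)=0$, which means $\omega(\gamma,Y_+)=\omega(X(t^l),Y_+)$. By (4.2) and (4.3),
$$
-\omega(\gamma,X(t))=(\bar l,\xi)+2Q(t,t^l).
$$

Now insert (4.6) in $F_\beta(t+t^l)$, and move $\hat\gamma$ to the left by (3.4). The result is
$$
F_\beta(t+t^l)=C_\beta\,e^{(\bar l,\xi)+2Q(t,t^l)}F_{\beta'}(t),\qquad C_\beta\neq0 .
$$
Comparison with (4.4) shows that $\beta\equiv\beta'+\bar l$ modulo $\Gamma$. With $b_l=\xi(t^l)$, it also gives
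$$
c_{k+\bar l}=C_{l,[k]}\;e^{-(k,b_l)}\,c_k\qquad(k\in\Gamma'). \tag{4.7}
$$
The nonzero factor $C_{l,[k]}$ depends on $k$ only through its class modulo $\Gamma$. By (ii) of section 3.2, $d_u\log C_{l,[k]}$ does not depend on $k$ at all.

### 4.3. The weak coupling limit

The matrix $K$ is conjugate to $f+\phi$ by an upper unipotent element [11]. This element fixes $E_\pm$, $|\beta\rangle$ and $\langle\bar\beta|$, so in computing $c_k$ we may take $K=f+\phi$.

Each factor $\nu/z$ in $\chi$ raises the energy by one, and each factor $\nu z$ lowers it by one. Hence
$$
c_k=\nu^{2\Delta_k}\big(c_k^0+O(\nu^2)\big).
$$
To obtain $c^0_k$ one keeps only $\nu/z$ in $\hat g^{-1}$, only $\nu z$ in $\hat g$, and only the line $\mathbb C|k\rangle$ in between. The right factor is then $\mathcal M_k(\phi)$. By (3.3), the left factor is a nonzero constant times $\mathcal M_{-k}(\phi)$. So (3.5) gives
$$
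c^0_k=N(k)\,(-1)^{\rho(k-\beta)}\prod_{\alpha>0}\alpha(\phi)^{-\alpha(k)^2}, \tag{4.8}
$$
with nonzero constants $N(k)$.

*We show that $N(k)=1$.* The coefficient $c_k^0(\phi)$ is invariant under the simultaneous Weyl action on $k$ and $\phi$. Under $s_i$, both the sign and the product in (4.8) change by $(-1)^{\alpha_i(k)}$. So $N$ is Weyl invariant. By (4.7), for $l,l'\in\Gamma$ the ratio
$$
b(l,l')=\frac{N(k+l+l')\,N(k)}{N(k+l)\,N(k+l')}
$$
is independent of $k\in\Gamma'$. It is therefore a symmetric bicharacter.

Put $R_i(k)=N(k-\alpha_i^\vee)/N(k)$, so that $R_i(k+l)=R_i(k)/b(l,\alpha_i^\vee)$. Weyl invariance gives $R_i(k)=1$ whenever $\alpha_i(k)=1$, and such $k\in\Gamma'$ exist. Hence $b(l,\alpha_i^\vee)=1$ if $\alpha_i(l)=0$. It follows that, for some $A_i$,
$$
R_i(k)=A_i^{1-\alpha_i(k)},\qquad b(l,\alpha_i^\vee)=A_i^{\alpha_i(l)} .
$$
This is immediate if $\alpha_i(\Gamma)=\mathbb Z$. The only other case is the long simple root of $C_r$, $r\geq1$, which is even on $\Gamma$ and odd on the other coset. There one takes $A_i=R_i(0)$ and uses $R_i(0)R_i(\alpha_i^\vee)=1$.

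The symmetry of $b$ on adjacent nodes forces $A_i=A^{m(\alpha_i^\vee,\alpha_i^\vee)/2}$ with a single $A$. Thus $N(k)=N(\beta)A^{\Delta_k}$.

Finally take $\phi=\rho$, for which $g_0=e^f$. Then $c^0_\beta=\langle\bar\beta|e^f|\beta\rangle$. First order perturbation theory for $\chi$ gives
$$
c^0_\theta=\frac{(E_+,e^{{\rm ad}f}E_-)}{m(h-1)^2}.
$$
The normalizations (3.2) and (2.2) now say that $N(\beta)=1$ and $A=1$.

*End of the proof.* We have shown that
$$
\Lambda^{2\rho(\beta)}c_k=(-1)^{\rho(k-\beta)}\prod_{\alpha>0}\Big(\frac{\Lambda}{\alpha(\phi)}\Big)^{\alpha(k)^2}e^{\psi(k)},
$$
where $\psi(k)$ is a power series in $\nu^2$ without constant term. By (4.7), the first differences of $d_u\log c_k$ on $\Gamma'$ are affine in $k$. So $d_u\psi(k)$ is a polynomial of degree at most two in $k\in\Gamma'$.

The coefficient of $\nu^{2p}$ in $\psi$ is homogeneous in $\phi$ of nonzero degree $-2hp$. By Euler's identity, $\psi$ itself is such a polynomial. It has no linear term, because $F_0$ is even and hence $c_{-k}=c_k$ on $\Gamma$.

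Define $\tau$ by the first formula of (2.5), with correction term $(\psi(k)-\psi(0))/i\pi$. For $l$ in the root lattice and $k\in\Gamma$, equation (4.7) gives
$$
e^{2\pi i\tau(k,\bar l)}=e^{-(k,b_l)} .
$$
This is the second condition in (2.5).

Equation (4.4) now reads
$$
\Lambda^{2\rho(\beta)}F_\beta(t)=e^{Q(t)+\psi(0)}\,\Theta_\beta(\xi).
$$
Setting $\beta=0$ and $t=0$ gives $e^{\psi(0)}=1/\Theta_0(0)$. The quadratic term of $F_0$ is $q$, so $q=Q+\mathcal T$. This proves (4.1). $\square$

We have also obtained the contact terms for all groups and all Casimirs:
$$
\mathcal T=q-Q .
$$
By (4.5), they are electric periods of explicit differentials of the second kind, up to the polynomial $q$. This extends the $SU(N)$ period formula of [5].

### 4.4. Explicit expansions

Keep first only the time $t$ of the quadratic Casimir $\frac12(L,L)$, so that $X=tL$ and $q=0$. By homogeneity, only $f$ and $E_\pm$ contribute to the first nontrivial terms. Equations (2.2) and (3.2) give, for every $G$,
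$$
B_0=1+\frac{(-1)^{h-1}(h-1)^2}{2h(2h-1)}\prod_{\alpha>0}\alpha(\rho)^{-\alpha(\theta)^2}\,(\Lambda t)^{2h}+\cdots, \tag{4.9}
$$
$$
B_\beta=\prod_{\alpha>0}\alpha(\rho)^{-\alpha(\beta)}\,(\Lambda t)^{2\rho(\beta)}+\cdots\qquad(\beta\ne0).
$$

Now let $G$ be simply laced, and keep all the times. Counting heights shows that $X=X_0+\nu(z+z^{-1})X'$, with $X'$ of positive height. Hence $q=0$, and
$$
B_0=1-\frac{\Lambda^{2h}}{24}\big([X_0,X'],[X_0,X']\big)+O(t^6).
$$
The whole one-instanton term is $\Lambda^{2h}\sum_{n\ge2}(X',{\rm ad}_{X_0}^{n-2}X')/n!$.

For $SU(3)$, label the times by degree and put $e'=E_{12}+E_{23}$. Then $K=f+\frac12u_2e'+u_3E_{13}$. The matrix $X_0$ is the traceless part of $t_2K+t_3K^2$, and $X'=t_2E_{13}+t_3e'$. One finds
$$
B_0=1-\frac{\Lambda^6}{12}\big(6t_2^2t_3^2+u_2t_3^4\big)+\cdots .
$$
At the next order (4.9) gives the term $\Lambda^6t_2^6/120$, and four insertions of $e'$ give $-\Lambda^{12}t_3^6/30$. After $t\to it$, all of these agree with the expansion obtained in [5] from Bolza's recursion.

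## 5. Relation with the Drinfeld–Sokolov hierarchies

The part of $L$ of lowest $\deg_\infty$ is the cyclic element $\mathcal E=f+\nu zE_+$. Its centralizer is the principal Heisenberg algebra, which has no elements of degree zero.

By the dressing lemma of Drinfeld and Sokolov [18], there is a formal loop $\mathsf m$, the exponential of a series of positive $\deg_\infty$, such that $\mathsf m^{-1}L\mathsf m$ commutes with $\mathcal E$. Its coefficients are polynomial in $u$. The loop $\mathsf m^{-1}X(t)\mathsf m$ also lies in the Heisenberg algebra. Let $H(t)$ be its part of negative degree. The coefficient of $t_j$ in $H(t)$ is $\nabla P_j(\mathcal E)$ plus terms of higher degree.

Both $\log\mathsf m$ and the remaining part of $\mathsf m^{-1}X\mathsf m$ annihilate $\langle\bar\beta|$. Theorem 1 therefore gives, as formal series in $t$,
$$
B_\beta(t)=\Lambda^{2\rho(\beta)}\,e^{\pi_2(t)}\,\langle\bar\beta|\,e^{\hat H(t)}\,\hat{\mathsf m}^{-1}|\beta\rangle ,
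$$
where $\pi_2$ is a polynomial of degree at most two. The last factor is, by definition, a tau function of the principal hierarchy of the dual affine algebra [19].

Thus every blowup function is a tau function of a generalized KdV hierarchy, up to a Gaussian and a triangular change of times. This change is polynomial in the Casimirs, whereas the one used for KdV in [5] requires a branch point of the curve.

## 6. The $\mathcal N=1$ points and multisoliton solutions

For manifolds of simple type one needs the blowup function at the $\mathcal N=1$ points [3,5]. For $SU(N)$, the magnetic couplings there are known [5,20]. We now treat all simply laced groups and all fluxes. It suffices to consider one point, since the others follow by the discrete R-symmetry.

### 6.1. The degenerate curve

Colour the Dynkin diagram alternately black and white, and let $s_\bullet,s_\circ$ be the products of the simple reflections of each colour. Put $\vartheta_i=\vartheta$ on black nodes and $\vartheta_i=\pi/h-\vartheta$ on white ones. Let $M_i>0$ be a Perron–Frobenius vector, so that $\sum_{j\sim i}M_j=2\cos(\pi/h)M_i$. Define $x_*(\vartheta)$ by
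$$
\alpha_i(x_*)=M_i\sin\vartheta_i .
$$
Then $s_\bullet x_*(\vartheta)=x_*(-\vartheta)$ and $s_\circ x_*(\vartheta)=x_*(2\pi/h-\vartheta)$. The invariants of $x_*$ are therefore even and $2\pi/h$-periodic. Taking $v_r=E_\pm$, and using $d_j<h$ for $j<r$, we get
$$
P_j(x_*)=u_j^*+2\nu_*\,\delta_{jr}\cos h\vartheta .
$$

The constant $\nu_*$ is nonzero, since $x_*$ is not constant. It is real, because (2.2) says that ${\rm ad}_f^{h-1}E_\pm\in\mathfrak t$ has positive square length, so that $E_\pm$ is real. We choose the sign of $E_\pm$ and the scale of $M_i$ so that $\nu_*=\Lambda^h>0$. The $\mathcal N=1$ point is $u=u^*$.

Let $\lambda_i$ be the fundamental weights. Put $\mathsf c_l=s_\circ s_\bullet$ if $l$ is black and $\mathsf c_l=s_\bullet s_\circ$ if $l$ is white. For $i\ne l$ define
$$
\mathsf x_{il}=\prod_{p=1}^{h-1}\left(\frac{\sin(p\pi/h)}{\sin((2p-1)\pi/2h)}\right)^{(\lambda_i,\,\mathsf c_l^p\alpha_l)} . \tag{6.1}
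$$
Products of this type are familiar from affine Toda theory [21]. Define linear forms $\eta_l(t)$ by
$$
\alpha_l\Big(\sum_jt_j\nabla P_j(x_*)\Big)=\sum_{n=1}^{h-1}T_{l,n}\sin n\vartheta_l,\qquad \eta_l=\frac12\sum_nT_{l,n}.
$$
For the quadratic Casimir, $\eta_l=tM_l/2$. Finally, let $\mathbb E$ denote the average over signs $\varepsilon_1,\dots,\varepsilon_r=\pm1$ with weight $\prod_{i<l}\mathsf x_{il}^{\varepsilon_i\varepsilon_l/2}$.

**Theorem 2.** *At $u=u^*$ the off-diagonal entries of the magnetic coupling $\tau_D=-\tau^{-1}$ are $\tau_D(\lambda_i,\lambda_l)=\frac1{\pi i}\log\mathsf x_{il}$. For every flux,*
$$
B_\beta(t)=\exp\Big(\frac18\,\mathbb E\Big[\Big(\sum_l\varepsilon_l\eta_l\Big)^2\Big]\Big)\;
\mathbb E\Big[\exp\sum_l\varepsilon_l\Big(i\pi(\lambda_l,\beta)-\frac i2\eta_l\Big)\Big]. \tag{6.2}
$$

The couplings are understood as limits along the trajectory used below. The second factor in (6.2) has the form of an $r$-soliton tau function.

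### 6.2. Computation of the limit

We use the analogue of the Douglas–Shenker trajectory [22]: $u=u^*$ and $\nu=s\nu_*$, with $0<s<1$. The curve is
$$
x=x_*(\vartheta),\qquad \cos h\vartheta=\frac s2\,(z+z^{-1}).
$$
On the unit circle $x$ is real and strictly dominant, and all finite branch points are real. For small $s$ all the $c_k$ are real, so $\tau=iJ$ with $J$ real and positive.

For $0<s<1$ the branch points stay distinct and off the unit circle, so the normalized curves form a topologically trivial family. The forms $w^jdz/z$ are a basis of the Weyl-equivariant holomorphic differentials. Indeed, pairing such a differential with $\nabla P_j(x)$ gives $dz/z$ times a Laurent polynomial, which is constant by its growth at $0$ and $\infty$. Riemann's bilinear relations then keep $\partial a/\partial u$ invertible and $J$ positive. Theorem 1 persists by analyticity in $s$.

Rotate $\mathcal R$ from the positive imaginary axis to the positive real axis if $i$ is black, and to the negative real axis if $i$ is white. Write $z=\pm e^\varsigma$, so that $\cos h\vartheta_i=s\cosh\varsigma$. The function $(\alpha_i,w^j)$ is odd in $\vartheta_i$. It is therefore real between the two branch points and imaginary beyond them. Taking real parts in (2.4) and (2.5) gives
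$$
J\Big(\alpha_i,\frac{\partial a}{\partial u_j}\Big)=\frac1{2\pi}\int_{s\cosh\varsigma\le1}(\alpha_i,w^j)\,d\varsigma . \tag{6.3}
$$

A convenient basis of differentials is given by
$$
U_l=\frac12\sum_{p=0}^{h-1}\mathsf c_l^p\alpha_l\,\cot\frac{\vartheta_l-2\pi p/h}{2}.
$$
The function $(U_l,\nabla P_j(x_*))$ is $2\pi/h$-periodic. It has no poles, since each residue is a root that vanishes on $x_*$ at that point. It grows more slowly than $e^{h|{\rm Im}\,\vartheta|}$, so it is constant. Hence $U_l$ is a constant combination of the $w^j$.

Evaluate the constant at $\vartheta_l=0$, using $\sum_{p=1}^{h-1}\sin(2\pi np/h)\cot(\pi p/h)=h-2n$. This gives
$$
\Big(U_l,\sum_jt_j\nabla P_j(x_*)\Big)=h\,\eta_l . \tag{6.4}
$$

Introduce the matrices
$$
\mathsf A_{il}=\frac1h\oint(\lambda_i,U_l)\frac{dz}{2\pi iz},\qquad
\mathsf B_{il}=\frac1{2\pi h}\int_{s\cosh\varsigma\le1}(\alpha_i,U_l)\,d\varsigma .
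$$
By (6.3), the matrix $J^{-1}(\lambda_i,\lambda_l)$ equals $\mathsf A\mathsf B^{-1}$. By (6.4) and the symmetry of $J$, the vector $J^{-1}(\lambda_l,\xi)$ equals $(\mathsf B^{T})^{-1}\eta$.

Now let $s\to1$. We have $(\alpha_i,U_l)=2\delta_{il}/\vartheta_i+O(\vartheta_i)$, and the integral of $(1-s^2\cosh^2\varsigma)^{-1/2}$ is $\pi+O(1-s)$. So $\mathsf B=1+O(1-s)$.

The diagonal entries of $\mathsf A$ tend to $+\infty$ logarithmically. For $i\ne l$, the function $(\lambda_i,U_l)$ is bounded on $[0,\pi/h]$, and
$$
\pi\mathsf A_{il}\longrightarrow\int_0^{\pi/h}(\lambda_i,U_l)\,d\vartheta=-\log\mathsf x_{il}.
$$
Since $\tau_D=iJ^{-1}$, this proves the first assertion. It also shows that $\mathsf x_{il}$ is symmetric.

Poisson summation gives, up to a factor independent of $\beta$ and $\xi$,
$$
\Theta_\beta(\xi)\propto e^{J^{-1}(\xi,\xi)/4\pi}\sum_{\mu\in\Gamma^*+\rho/2}
e^{\,2\pi i(\mu,\beta)-\pi J^{-1}(\mu,\mu)-iJ^{-1}(\mu,\xi)} .
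$$
The Gaussian prefactor cancels in (2.6). In the limit, $J^{-1}$ is a divergent diagonal matrix plus a bounded one. By dominated convergence only the terms $\mu=\frac12\sum_l\varepsilon_l\lambda_l$ survive in the normalized sum and its derivatives. They give the right side of (6.2). By Theorem 1, the limit of $B_\beta$ is its value at $u^*$. $\square$

### 6.3. Examples

For $SU(3)$ with $\Lambda=1$ we have $\mathsf x_{12}=1/2$ and $\eta_{1,2}=\sqrt3\,(t_2\pm t_3)$. Then
$$
B_0=\tfrac13\,e^{t_2^2/2+t_3^2}\big(\cos\sqrt3\,t_2+2\cos\sqrt3\,t_3\big),
$$
which is the result of [5] after $t\to it$.

For $D_4$, let $0$ be the central node. Equation (6.1) gives $\mathsf x_{il}=1/\sqrt3$ for two outer nodes, and $\mathsf x_{0l}=y:=2-\sqrt3$. Also $M_0=\sqrt3M_l$.

Here (4.9) provides a test. It says that $B_0=1+O(t^{12})$ for the quadratic Casimir, so the low moments of $\sqrt3\,\varepsilon_0+\varepsilon_1+\varepsilon_2+\varepsilon_3$ must be Gaussian. For $\varepsilon_0=1$, the values $3,1,-1,-3$ of $\varepsilon_1+\varepsilon_2+\varepsilon_3$ have weights proportional to $y^2,\,9y,\,9,\,1/y$. The second, fourth and sixth moments are then $2$, $12$ and $120$, as required.

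## 7. Concluding remarks

Formula (4.1) expresses the blowup function of pure twisted Yang–Mills theory directly in terms of the Casimirs, for all simple groups and fluxes. The fluxes label the level one modules of the dual affine algebra, and the choice of Kostant's slice for $L(z)$ fixes the theta characteristic. No hyperelliptic model of the curve is needed.

Some questions remain. Theorem 1 determines the blowup function at the $\mathcal N=1$ points of the non-simply laced groups, but we have not put it in the form (6.2), because section 6 uses a trajectory specific to the simply laced case. We have also not included hypermultiplets. Finally, it would be interesting to derive (4.1) directly from the moduli space of instantons on the blowup.
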